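# Index bounds and low-index classification for minimal surfaces in a half-space

Claude

*Autonomous unpublished manuscript*

**Abstract.** S. Chen proved that no embedded free boundary minimal surface in a half-space of $\mathbb R^3$ has Morse index two. We extend this theorem to every contact angle, and we classify the immersed free boundary surfaces of index two. The main tool is a new lower bound for the index, which is attained for every value of the index. For embedded free boundary surfaces we also exclude index three in all but one topological type, and index two in a quarter-space.

## 1. Results

Let $\Pi=\{x_3=0\}$. A *capillary surface* with angle $\theta\in(0,\pi)$ is a complete, connected, two-sided minimal immersion $X:\Sigma\to\{x_3\ge0\}$ with $\partial\Sigma=X^{-1}(\Pi)\neq\emptyset$, whose unit normal satisfies $N_3=\kappa:=\cos\theta$ on $\partial\Sigma$. Its index $I$ is the index on $C_c^\infty(\Sigma)$ of
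$$Q(f)=\int_\Sigma\big(|\nabla f|^2-|\nabla N|^2f^2\big)-\int_{\partial\Sigma}qf^2,\qquad q=\cot\theta\,\langle\partial_\nu N,\nu\rangle ,$$
where $\nu$ is the outer conormal. The free boundary case is $\theta=\pi/2$. A properly embedded free boundary surface of finite index is a *half-bubble*, and reflection in $\Pi$ gives its double $\check\Sigma$. A *quarter-bubble* is the analogous object in a quarter-space.

Suppose $I<\infty$. By Hong–Saturnino [HS, Theorem 1.4], $\Sigma$ has finite total curvature and is conformally a compact bordered surface $\Omega$ with finitely many punctures. Let $\gamma$ be the genus of $\Omega$ and $c$ its number of boundary circles. Let $s$ be the number of boundary punctures, and let $m_j$ be the multiplicities of the interior ends. Put
$$r=s+\sum_j(m_j+1),\qquad g=2\gamma+c-1 .$$
For a half-bubble, $\check\Sigma$ has genus $g$ and $r$ ends.

### Previous results

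- Half-bubbles of index zero and one are half-planes and half-catenoids [ABCS].
- Chen [C] proved that no half-bubble has index two, and classified the quarter-bubbles of index at most one.
- For general $\theta$, Lu [L] proved that the properly embedded surfaces of index one are the truncated catenoids and the capillary hairpins.
- Matinpour [M] proved that every complete embedded minimal surface of finite total curvature, genus one and three ends has index five. The halves of these surfaces have index four, and their quarters have index three.

The best general lower bound I know of is
$$3I\ge 2\gamma+c+2r-3. \tag{0}$$
It was proved by Batista–Martins [BM] for noncompact free boundary and by Lu [L] for embedded capillary surfaces; see [CMS] for compact free boundary. These works follow the method of Ros [R] and Chodosh–Maximo [CM].

### New results

**Theorem A.** *Every nonflat capillary surface of finite index satisfies*
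$$I\ge c+r-2, \tag{1}$$
$$3I\ge 2\gamma+2c+2r-3. \tag{2}$$
*In particular, $\partial\Sigma$ has at most $I+1$ components. For every $n\geq1$ there is a free boundary surface of index $n$ with $n+1$ boundary components and with equality in (1).*

Inequality (2) improves (0) by $c-1$. Inequality (1) raises the coefficients of $c$ and $r$ in the bound for $I$ from $1/3$ and $2/3$ to $1$.

To describe index two, set $\tau=\cot(\theta/2)$. Choose distinct real numbers $a_1,a_2,a_3$ and positive numbers $c_1,c_2,c_3$. On the upper half-plane, take the height differential and Gauss map
$$\omega=-i\sum_{j=1}^3\frac{c_j\,dz}{(z-a_j)^2},\qquad 
\phi=\tau\,\frac{(z-z_1)(z-\bar z_2)}{(z-\bar z_1)(z-z_2)} . \tag{3}$$
Here $z_1,z_2$ are the zeros of $\omega$ in the upper half-plane, and we require $z_1\ne z_2$.

**Theorem B.**

1. *For every $\theta\in(0,\pi)$, no properly embedded capillary surface has index two.*
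2. *If $\theta\ne\pi/2$, a properly embedded capillary surface with finite index and noncompact boundary is a half-plane or a hairpin.*
3. *For every $\theta$, the immersed surfaces (3) have index two. For $\theta=\pi/2$ they are, up to congruence, the only capillary surfaces of index two.*

**Theorem C.**

1. *If a half-bubble has index three, then its boundary is noncompact and $(\gamma,c,r)=(1,1,3)$. Its double then has genus two, three ends and index four. In particular, no half-bubble with compact boundary or of genus zero has index three.*
2. *No quarter-bubble has index two.*

I have not been able to exclude the one remaining type in Theorem C(1). Theorem C uses the preprint [M]; Theorems A and B do not.

## 2. The conformal model

Let $\phi$ be the stereographic Gauss map and let $\omega=2\partial x_3$. Put $\lambda=1+|\phi|^2$ and $N_\pm=N_1\pm iN_2$. Then
$$N_+=\frac{2\phi}{\lambda},\qquad N_3=\frac{|\phi|^2-1}{\lambda},\qquad
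x_1+ix_2=\frac12\int\big(\overline{\omega/\phi}-\phi\,\omega\big).$$
The length element is $\frac12(|\phi|+|\phi|^{-1})|\omega|$.

On $\partial\Sigma$ we have $|\phi|=\tau$, and $\omega$ is imaginary. Hence both extend by reflection to the punctured conformal double of $\Omega$. Denote the closed double by $M$ and its involution by $\sigma$. The genus of $M$ is $g$.

By finite total curvature, $\phi$ is meromorphic on $M$. The function $x_3$ is positive and harmonic. By Bôcher's theorem and its boundary version, $\omega$ has at most a simple pole at an interior puncture, and at most a double pole without residue at a boundary puncture. Regularity and completeness of the metric give
$$\operatorname{ord}\omega-|\operatorname{ord}\phi|=
\begin{cases}-2&\text{at boundary punctures},\\ -(m_j+1)&\text{at interior punctures and their mirror images},\\ 0&\text{elsewhere.}\end{cases} \tag{4}$$

Let $Z_+$ and $Z_-$ be the divisors of zeros and poles of $\phi$ in $\Omega$, and let $d_\pm$ be their degrees. The degree of $\phi$ on $M$ is $d=d_++d_-$. Summing (4) over $M$ gives
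$$d=g-1+r=2\gamma+c+r-2. \tag{5}$$

Write $\alpha=\arg\phi$. On the boundary,
$$q\,ds=*d\log|N_+|=-\kappa\,d\alpha,\qquad \partial_\nu N_\pm=qN_\pm .$$
So $Q$ has smooth coefficients on $\Omega$ and depends only on $(\Omega,\phi)$. Points have zero capacity. Therefore $I$ is the number of negative eigenvalues of $Q$ on $H^1(\Omega)$, with respect to any smooth conformal metric.

We extend $Q$ as a Hermitian form to complex functions, which does not change its index. We extend it to vector functions by summing over components. A *Jacobi function* is a solution of $\Delta u+|\nabla N|^2u=0$, with no boundary condition imposed.

We use the following standard count.

**Lemma 1.** *Let $F$ be a space of $\mathbb R^3$-valued functions on which $Q\le0$. If no nonzero element of $F$ has all its components in $\ker Q$, then $\dim F\le3I$.*

*Proof.* Otherwise some nonzero element has all three components orthogonal to the negative eigenfunctions. Each component then has $Q\ge0$. So each has $Q=0$ and lies in $\ker Q$. ∎

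## 3. The index inequalities

Assume that $\phi$ is nonconstant. For $h$ meromorphic on $\Omega$ without poles on $\partial\Omega$, define the real number
$$b(h)=-i\oint_{\partial\Omega}\bar h\,dh .$$

The first identity was suggested by the comparison between the second variations of area and energy in [EM].

**Proposition 2.** *Let $h_1,h_2$ be meromorphic on $\Omega$, with poles bounded by $Z_+$ and $Z_-$ respectively. Then $f=h_1N_++h_2N_-$ is smooth, and*
$$Q(f)=2(1+\kappa)\,b(h_1)+2(1-\kappa)\,b(h_2)-\int_\Omega i\,\zeta\wedge\bar\zeta,
\qquad \zeta=\frac{2(\phi^2dh_1-dh_2)}{\lambda}.$$

*Proof.* The functions
$$f_1=h_1N_+=\frac{2\phi h_1}{\lambda},\qquad f_2=h_2N_-=\frac{2h_2/\phi}{1+|\phi|^{-2}}$$
are smooth. We have $N_+\in\ker Q$ and $*dh_1=-i\,dh_1$. So for every smooth $v$, Green's formula gives
$$Q(f_1,v)=2i\int_\Omega\bar v\,dN_+\wedge dh_1-i\oint_{\partial\Omega}\bar v\,N_+\,dh_1. \tag{6}$$

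Put $p=1+N_3=2|\phi|^2/\lambda$. Direct differentiation gives
$$2N_-\bar\partial N_+=-\bar\partial(p^2),\qquad p^2+|N_+|^2=2p .$$
The form $p^2\bar h_1dh_1$ is smooth, because $\phi^2dh_1$ is holomorphic at the zeros of $\phi$. Taking $v=f_1$ in (6) and applying Stokes' theorem,
$$Q(f_1)=-i\int\bar h_1\,d(p^2)\wedge dh_1-i\oint|N_+|^2\bar h_1dh_1
=2(1+\kappa)b(h_1)-\int p^2\,i\,dh_1\wedge d\bar h_1 .$$
Replacing $\phi$ by $1/\phi$ gives
$$Q(f_2)=2(1-\kappa)b(h_2)-\int(1-N_3)^2\,i\,dh_2\wedge d\bar h_2 .$$

The form $\bar h_2N_+^2dh_1$ is also smooth. Taking $v=f_2$ in (6),
$$Q(f_1,f_2)=i\int\bar h_2\,d(N_+^2)\wedge dh_1-i\oint\bar h_2N_+^2dh_1=\int N_+^2\,i\,dh_1\wedge d\bar h_2 .$$
Now add $Q(f_1)+Q(f_2)+2\operatorname{Re}Q(f_1,f_2)$, using $1-N_3=2/\lambda$. ∎

The second identity concerns the vector fields used by Ros [R]. Unlike [BM, L], we impose no boundary condition on them. Regard $N$ as a function of $\phi$. For $t$ meromorphic on $\Omega$ with poles bounded by $Z_++Z_-$, put
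$$Y=t\phi\,\frac{\partial N}{\partial\phi},\qquad V_t=2\operatorname{Re}Y .$$
These fields are smooth on $\Omega$. The field $V_t$ is the variation of $N$ produced by the variation $\dot\phi=t\phi$.

**Proposition 3.** *We have $Q(V_t)=(1-\kappa^2)\,b(t)$. If the components of $V_t$ are Jacobi functions, then $V_t=a\times N$ for a constant vector $a$.*

*Proof.* Let $\xi=(1-\phi^2,\,i(1+\phi^2),\,2\phi)$. Then
$$\partial_\phi N=\bar\xi/\lambda^2,\qquad \partial_{\bar\phi}\partial_\phi N=-2N/\lambda^2,\qquad \xi\cdot\xi=\xi\cdot N=0,\qquad |\xi|^2=2\lambda^2 .$$
In a local coordinate, $Y$ and $Y_z$ are multiples of $\bar\xi$, while $Y_{\bar z}$ is a multiple of $N$. Thus $Y\cdot Y=Y_z\cdot Y_{\bar z}=0$, and hence $Q(V_t)=2Q(Y)$.

The same formulas give $4|Y_{\bar z}|^2=|\nabla N|^2|Y|^2$ in the metric $|dz|^2$. By Stokes' theorem,
$$\int|\nabla Y|^2=\int4|Y_{\bar z}|^2\,dx\,dy+\operatorname{Im}\oint\bar Y\cdot dY .$$
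Therefore
$$Q(Y)=\operatorname{Im}\oint\bar Y\cdot dY+\kappa\oint|Y|^2d\alpha .$$
On the boundary, $E=\phi\bar\xi/\lambda^2$ satisfies $|E|^2=(1-\kappa^2)/2$ and $\operatorname{Im}(\bar E\cdot dE)=-\kappa|E|^2d\alpha$. Substituting $Y=tE$ proves the formula.

The last assertion is due to Ros. Locally, $V_t$ is the derivative of a family of holomorphic maps $N^\varepsilon$ to $S^2$. Differentiate the equation $\Delta N^\varepsilon+|\nabla N^\varepsilon|^2N^\varepsilon=0$. If the components of $V_t$ are Jacobi, the pulled-back round metric is stationary. So $V_t$ is locally a Killing field of $S^2$, and by analyticity it is one globally. ∎

**Proof of (1) and (2).** Attach a disc to each boundary circle of $\Omega$, as is done for example in [CFP]. This gives a closed Riemann surface $\hat\Omega$ of genus $\gamma$. If $h$ is meromorphic and nonconstant on $\hat\Omega$, with all its poles in the interior of $\Omega$, then
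$$b(h)=-\int_{\hat\Omega\setminus\Omega}i\,dh\wedge d\bar h<0. \tag{7}$$

Fix a point $p_0\in\hat\Omega\setminus\Omega$. Let $U(Z)$ be the space of meromorphic functions on $\hat\Omega$ that have poles bounded by $Z$ and vanish at $p_0$. By Riemann–Roch, $\dim_{\mathbb C}U(Z)\ge\deg Z-\gamma$.

By Proposition 2 and (7), $Q(h_1N_++h_2N_-)<0$ for every nonzero pair $(h_1,h_2)\in U(Z_+)\oplus U(Z_-)$. Hence $I\ge d-2\gamma$. By (5), this is (1).

Next consider the fields $V_t$ with $t\in U(Z_++Z_-)\oplus\mathbb R$. By Proposition 3 and (7), $Q(V_t)\le0$, with equality only for constant $t$. The field $V_1=e_3-N_3N$ is not of the form $a\times N$. Lemma 1 therefore gives $3I\ge2(d-\gamma)+1$, which is (2).

If $s>0$, then $\partial\Sigma$ has at most $c-1+s\le I+1$ components. If $s=0$, then $r\ge2$, and $\partial\Sigma$ has $c\le I$ components. ∎

**Sharpness.** Fix $n\geq1$ and take $\phi=(z^n-i)/(z^n+i)$ on the upper half-plane. The pulled-back metric is that of a spherical lune of angle $n\pi$. Its Neumann eigenvalues are $\mu(\mu+1)$, where $\mu=k/n+l$ with integers $k,l\ge0$ (compare [MR]). Exactly $n$ of these are less than $2$. So $Q$ has index $n$.

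We realize $\phi$ as a Gauss map by Stieltjes' electrostatic argument. Put $P(z)=1+z^{2n}$. The function
$$\prod_{j<k}(a_j-a_k)^2\Big/\prod_jP(a_j)$$
extends continuously to $(\mathbb{RP}^1)^{n+1}$. Its maximum is attained at distinct points $a_0,\dots,a_n$. After a real Möbius change of coordinate, under which $P$ transforms as a binary form, these points are finite.

The critical point equations are
$$\frac{P'(a_j)}{P(a_j)}=\sum_{k\ne j}\frac2{a_j-a_k}.$$
They say that $P/\prod(z-a_j)^2$ has no residues. Hence
$$\omega:=\frac{-iP\,dz}{\prod(z-a_j)^2}=-i\sum_j\frac{c_j\,dz}{(z-a_j)^2},\qquad c_j>0 .$$
The zeros of $\omega$ are exactly the zeros and poles of $\phi$, and the domain is simply connected. So $(\phi,\omega)$ defines a complete free boundary immersion, with height
$$x_3=\sum_j c_j\frac{\operatorname{Im}z}{|z-a_j|^2}\geq 0.$$
It has $c=1$, $r=s=n+1$ and $I=n$. This completes the proof of Theorem A. ∎

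## 4. Immersed surfaces of index two

**Lemma 4.** *Suppose that $\Omega$ is a disc. For every $\theta$:*

- *if $d=1$, then $I=1$;*
- *if $d_+=d_-=1$, then $I=2$;*
- *if $\{d_+,d_-\}=\{2,0\}$, then $I=3$.*

*Proof.* We first show that $\ker Q=\operatorname{span}(N_1,N_2)$, using the quadratic differential of [MR].

Let $u\in\ker Q$. Let $\eta$ be the $(2,0)$-part of its Hessian in the pulled-back round metric $e^{w}|dz|^2$:
$$\eta=(u_{zz}-w_zu_z)\,dz^2 .$$
The Jacobi equation makes $\eta$ holomorphic away from the critical points of $\phi$. At those points it has at most simple poles.

In spherical coordinates $(\vartheta,\alpha)$ the boundary condition reads $u_\vartheta=\cot\theta\,u$. Differentiating along the boundary shows that the mixed Hessian entry $u_{\vartheta\alpha}-\cot\theta\,u_\alpha$ vanishes there. So $\eta$ is real along the boundary, and it extends by reflection to the sphere $M$.

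Since $d\le2$, the extension has at most two simple poles. Hence $\eta=0$. It follows that $\nabla u+uN$ is a constant vector $a$, so $u=a\cdot N$. The boundary condition forces $a_3=0$.

Thus the nullity always equals two, and the index is constant in continuous families. For fixed $(d_+,d_-)$, the map $\phi$ is a nonzero constant times a quotient of coprime Blaschke products. These maps, with $\tau$ allowed to vary, form a connected family.

It therefore suffices to compute one example in each family. The lunes above with $n=1$ and $n=2$ give the first two cases. In the third case take $\phi=z^{\pm2}$ on the unit disc. The Neumann eigenvalues below $2$ are then $0,\frac34,\frac34$. ∎

**Lemma 5.** *If $\theta=\pi/2$ and $r\le2$, then $\Omega$ is a disc and $d\le1$.*

*Proof.* The reflected surface is a complete connected minimal immersion of finite total curvature with $r$ ends, all embedded. For $r=1$ it is a plane, by the monotonicity formula. For $r=2$ it is a catenoid, by Schoen [S, Theorem 3]. So $g=0$, and (5) gives $d\le1$. ∎

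**Proof of Theorem B(3).** As in the sharpness construction, the data (3) define capillary surfaces. The case $n=2$ of that construction shows that $z_1\neq z_2$ occurs. By Lemma 4 these surfaces have index two.

Conversely, let $\theta=\pi/2$ and $I=2$. Inequality (2) gives $\gamma+c+r\le4$, while Lemmas 4 and 5 give $r\ge3$. So $\Omega$ is a disc, $r=3$ and $d=2$. By Lemma 4, $d_+=d_-=1$. There are three possible configurations of ends.

*One interior end of multiplicity two.* Placing the end at the centre of the disc, we have $x_3=-a\log|z|$. By (4), $\phi$ is a multiple of $z^{\pm2}$. This contradicts $d_+=d_-=1$.

*One interior end $p$ of multiplicity one and one boundary end.* Replacing $\phi$ by $1/\phi$ if necessary, assume $\phi(p)=0$. By (4), the form $\omega/\phi$ on $M$ has exactly two poles, both double, and all its zeros have even order.

The form $\phi\omega$ is holomorphic at $p$, so the period condition gives $\operatorname{Res}_p(\omega/\phi)=0$. The other residue then vanishes too. Thus $\omega/\phi$ is the differential of a rational function of degree two with simple poles. Such a differential has two simple zeros, a contradiction.

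*Three boundary ends.* Then $x_3$ is a positive combination of three Poisson kernels, so $\omega$ is as in (3). By (4) and $d_+=d_-=1$, the map $\phi$ is as in (3), up to a rotation about the vertical axis. ∎

## 5. Embedded capillary surfaces

In this section $\Sigma$ is properly embedded, nonflat and of finite index, and $\theta\ne\pi/2$. The surface divides the half-space into two components.

**Proposition 6.** *If $\partial\Sigma$ is noncompact, then $I=1$.*

*Proof.* Orient $\Sigma$ so that $\kappa>0$. Let $W$ be the closure of the component into which $N$ points.

*Step 1: the ends.* At a boundary end there is a conformal coordinate $z\to\infty$ with
$$x_3=\operatorname{Im}z,\qquad dX=\operatorname{Re}\big((v+O(1/z))\,dz\big)$$
for a constant null vector $v\ne0$. So the blow-down of the end is a nonvertical half-plane, with $C^1$ convergence away from the origin.

An embedded interior end would be a graph of positive sublinear height over the exterior of a disc in $\Pi$. It would meet a boundary end, so there is none. Half-planes with nonparallel edges meet transversally, so all the edges are parallel. We take them parallel to $e_2$.

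The ends are therefore ordered graphs $x_1=u_j(x_2,x_3)$, with $u_1<\dots<u_s$, over the complement of a compact set in a half-plane. Their slopes $\partial_3u_j=-N_3/N_1$ tend to $\pm\cot\theta$. The limits alternate in sign, because consecutive sheets have $W$ on opposite sides. They are also nondecreasing in $j$, because the graphs are ordered. Hence $s\le2$.

This description gives two further facts.

- We have $N_3>0$ outside a compact set $K\subset\Sigma$.
- Over any compact subset of $\Pi$, all sufficiently high points lie in $W$.

*Step 2: $\Sigma$ is a graph over a domain in $\Pi$.* We use Alexandrov reflection in horizontal planes. Let $\check W$ be the union of $W$ and its mirror image in $\Pi$. Let $R_t$ be the reflection in $\{x_3=t\}$. For $t>0$, consider the inclusion
$$R_t\big(\check W\cap\{x_3\le t\}\big)\subset W. \tag{8}$$

Suppose a point $p$ violates (8). The upward segment from $(p_1,p_2,|p_3|)$ to $R_tp$ leaves $W$, so it meets $K$. By Step 1, $p$ and $R_tp$ lie in a compact set independent of $t$. In particular, (8) holds for large $t$.

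Let $t_0$ be the infimum of those $t$ beyond which (8) always holds, and suppose $t_0>0$. Then (8) holds at $t_0$. Define the contact set
$$C=\{p\in\partial\check W:\ p_3<t_0,\ R_{t_0}p\in\Sigma\}.$$

The set $C$ contains no point of $\Pi$. Indeed, since $\kappa>0$, the tangent cone of $\check W$ at a point of $\partial\Sigma$ is a wedge of angle greater than $\pi$. Its reflection cannot lie in a tangent half-space of $W$.

By the strong maximum principle, $C$ is therefore open and closed in $\partial\check W\cap\{x_3<t_0\}$. Every component of this set meets $\Pi$. For bounded components this follows from the minimum principle for $x_3$, and for unbounded ones from Step 1. So $C=\emptyset$.

Now take a limit of violating points as $t\uparrow t_0$. We obtain $p\in\check W$ with $p_3\le t_0$ and $R_{t_0}p\in\Sigma$.

If $p_3<t_0$, then (8) forces $p\in\partial\check W$, so $p\in C$. This is impossible.

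If $p_3=t_0$, the shrinking violating segments give $N_3(p)\le0$, while (8) gives $N_3(p)\ge0$. So the tangent plane at $p$ is vertical. By Hopf's boundary lemma, $\Sigma$ agrees with its reflection near $p$. This again contradicts $C=\emptyset$.

Thus (8) holds for all $t>0$, so $W$ is invariant under upward translations and $N_3\ge0$. Since the Gauss map is open, $N_3>0$. Hence $\Sigma$ is a graph, $\gamma=0$, and $\phi$ has no zeros.

*Step 3: reduction to the free boundary case.* The function $1/\phi$ is holomorphic and has constant modulus on $\partial\Omega$. So $\arg\phi$ is strictly monotone on each boundary circle.

A circle with exactly one puncture would give a properly embedded, locally convex plane curve of total curvature at least $2\pi$. This is impossible. Hence $s=2$ and both punctures lie on one circle. It follows that $H_1(\Sigma)$ is generated by the compact boundary components.

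We now use the López–Ros deformation, as in [L]. Along a compact boundary component we have $\overline{\omega/\phi}=-\tau^{-2}\phi\omega$. So the period condition makes the periods of both $\phi\omega$ and $\omega/\phi$ vanish. Thus $(\phi/\tau,\omega)$ defines a free boundary surface with the same $\Omega$, $r$ and $d$. By Lemma 5, $\Omega$ is a disc and $d=1$. By Lemma 4, $I=1$. ∎

**Proposition 7.** *If $\partial\Sigma$ is compact and $\Sigma$ has one end, then $I=1$.*

*Proof.* This is the reflection argument of Schoen [S], combined with that of Wente [W] at the capillary boundary.

Choose the orientation and a coordinate at the end so that $\phi(0)=0$ and $\omega=-a\,dz/z$ with $a>0$. The form $\omega/\phi$ has a double pole without residue. So after a horizontal translation,
$$x_1+ix_2=A/\bar z+O(|z|),$$
with $A\neq0$ and a smooth remainder. For large $H$, the curve $\Gamma_H=\Sigma\cap\{x_3=H\}$ is therefore a polar graph $R(\vartheta)$. As $H\to\infty$, we have $R\to\infty$ while $(R^2)'$ stays bounded.

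Fix $\delta>0$ and a vertical plane at distance $\ell\ge\delta$ from the origin. Let $x$ be the horizontal position of a point of $\Gamma_H$ beyond the plane, and let $x'$ be its reflection. Then
$$|x|^2-|x'|^2=2\ell|x-x'|,$$
and the polar angles of $x$ and $x'$ differ by at most $\pi|x-x'|/|x|$. So for $H$ large, depending only on $\delta$, the point $x'$ lies strictly inside $\Gamma_H$. The same estimate shows that $\Gamma_H$ does not meet the plane orthogonally.

Move vertical planes in from infinity across the compact region bounded by $\Sigma$, $\Pi$ and $\{x_3=H\}$. While $\ell\ge\delta$, a first contact cannot occur on $\Gamma_H$. Any other first contact is one of those treated in [W]: tangency with the reflected surface, or orthogonality to the plane, either in the interior or on $\Pi$. Since the contact angle is constant, the maximum principle, Hopf's lemma or Serrin's corner lemma then makes $\Sigma$ symmetric in the plane. This contradicts the strict inclusion on $\Gamma_H$.

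So the planes reach distance $\delta$ from every direction, for all large $H$. Letting $\delta\to0$ shows that $\Sigma$ is rotationally symmetric. It is therefore a truncated catenoid, and $I=1$ by Lemma 4. ∎

**Proof of Theorem B(1) and B(2).** Part (2) follows from Proposition 6 and the index-one classification in [L].

For $\theta=\pi/2$, part (1) is Chen's theorem. Let $\theta\ne\pi/2$ and suppose $I=2$. By Proposition 6, the boundary is compact. Embedded ends have multiplicity one, so $r$ is twice the number of ends. Inequality (1) gives $r\le3$, so there is exactly one end. This contradicts Proposition 7. ∎

## 6. Half-bubbles of index three

Now let $\Sigma$ be a half-bubble other than a half-plane or a half-catenoid. Then $r\ge3$ by [S], and $g\ge1$ by López–Ros [LR]. We use the following facts from [C].

- **(C1)** The Dirichlet index of $\Sigma$ is at most $I-1$.
- **(C2)** If $\partial\Sigma$ is noncompact, then $r=s$ and $I+1\le\operatorname{index}\check\Sigma\le2I-2$. Moreover, there is a bounded Jacobi function $\rho$ that vanishes on $\partial\Sigma$ and is not of the form $a\cdot N$.

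**Lemma 8.** *If $\partial\Sigma$ is noncompact, then $3I\ge g+2r+1$.*

*Proof.* Consider the meromorphic functions $t$ on $M$ that are real on $\partial\Omega$ and have poles bounded by the zeros and poles of $\phi$. By Riemann–Roch, they form a real vector space of dimension at least $2d-g+1=g+2r-1$.

For such $t$ we have $b(t)=0$, and $V_t=te_3$ on $\partial\Omega$. By Proposition 3 and Green's formula, $Q(V_t+\rho a)=0$ for every horizontal vector $a$.

Suppose the components of $V_t+\rho a$ lie in $\ker Q$. Then $V_t=a'\times N$, by Proposition 3. The horizontal components of $V_t+\rho a$ have zero Dirichlet and Neumann data, so they vanish identically. By (C2), $a=0$. It follows that $a'=0$ and $t=0$.

Lemma 1 therefore applies to a space of dimension at least $g+2r+1$. ∎

The next argument is in the spirit of Hersch's balancing method. We balance over a whole family of meromorphic functions and count the solutions by an Euler number.

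**Lemma 9.** *If $(\gamma,c,r)=(1,1,4)$, then $I\ne3$.*

*Proof.* Here $g=2$ and $d=5$. Suppose $I=3$. Let $u_1,u_2,u_3$ be a real basis of the negative Neumann eigenspace. By (C1), there are real functions $v_1,v_2$, possibly zero, that span the negative Dirichlet eigenspace.

*The family.* Since $5>2g-2$, the Abel–Jacobi map $\operatorname{Sym}^5M\to\operatorname{Pic}^5M$ is a $\mathbb{CP}^3$-bundle. Let $D_0$ be the zero divisor of $\phi$ on $M$. Its class is fixed by $\sigma$, because $\operatorname{div}\phi=D_0-\sigma D_0$.

Let $T$ be the component of the fixed set of $\sigma$ in $\operatorname{Pic}^5M$ that contains $[D_0]$. It is a real two-torus. Its preimage $\mathcal P\subset\operatorname{Sym}^5M$ is a closed oriented $8$-manifold.

For each $D\in\mathcal P$ there is a meromorphic function $\psi$ with
$$\operatorname{div}\psi=D-\sigma D,\qquad |\psi|=1\text{ on }\partial\Omega .$$
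It is unique up to a unit complex factor, so the pairs $(D,\psi)$ form a circle bundle over $\mathcal P$. Let $N^\psi$ be the map to $S^2$ defined by $\psi$.

Locally on this bundle, $\psi$ is a quotient of smoothly varying holomorphic sections with divisors $D$ and $\sigma D$. Hence $N^\psi$ varies continuously in $L^2$, by dominated convergence. It varies smoothly wherever $D$ and $\sigma D$ are disjoint.

The integrals
$$\Psi(D,\psi)=\Big(\big(\textstyle\int_\Omega N_+^\psi u_j\big)_{j=1,2,3},\ \big(\int_\Omega N_3^\psi v_k\big)_{k=1,2}\Big)\in\mathbb C^3\oplus\mathbb R^2$$
define a continuous section of $L^{\oplus3}\oplus\mathbb R^2$, where $L$ is a complex line bundle over $\mathcal P$. This oriented rank-eight bundle has a trivial summand. Its Euler number is therefore zero.

*The zeros.* Since $|N^\psi|=1$,
$$Q(N^\psi)=4\pi(\deg\psi-5)\le0 .$$
Also, $N^\psi_3$ vanishes on $\partial\Omega$. So if $\Psi=0$, each component of $N^\psi$ has $Q\ge0$. Then each has $Q=0$ and is a Jacobi function, and $\deg\psi=5$.

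The harmonic map equation now gives $|\nabla N^\psi|=|\nabla N|$. Thus $N^\psi$ is obtained from $N$ by a rotation, and this rotation preserves the equator. Hence $\psi=e^{i\beta}\phi^{\pm1}$. So the zeros of $\Psi$ are exactly $D_0$ and $\sigma D_0$.

*Nondegeneracy.* Along a path through $(D_0,\phi)$, the derivative of $N^\psi$ is $V_t$ with $t=\dot\psi/\phi$. The function $t$ is imaginary on $\partial\Omega$. So $Q(V_t)=0$, and the third component of $V_t$ vanishes on $\partial\Omega$.

Suppose $\dot\Psi=0$. As before, the components of $V_t$ are then Jacobi functions. By Proposition 3, $V_t=a\times N$, and the boundary condition makes $a$ vertical. Thus $t$ is constant, which means $\dot D=0$. So $D_0$ is a nondegenerate zero.

*Signs.* Consider the involution $(D,\psi)\mapsto(\sigma D,1/\psi)$. It covers the identity of $T$ and is antiholomorphic on each fibre $\mathbb{CP}^3$. So it reverses the orientation of $\mathcal P$.

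It transforms $\Psi$ by $(z,y)\mapsto(\bar z,-y)$, which reverses the orientation of $\mathbb C^3\oplus\mathbb R^2$. Hence both zeros are nondegenerate and have the same sign. The Euler number is then $\pm2$, a contradiction. ∎

**Proof of Theorem C(1).** Let $I=3$.

Suppose $\partial\Sigma$ is compact. Then $r$ is even, so $r\ge4$. Inequality (1) forces $r=4$ and $c=1$. Inequality (2) and $g\ge1$ then force $\gamma=1$. This contradicts Lemma 9.

So $\partial\Sigma$ is noncompact. Lemma 8 gives $r=3$ and $g\le2$, and (C2) gives $\operatorname{index}\check\Sigma=4$. By [M, Corollary 1.2], $g=1$ would give index five. Hence $g=2$, so $c$ is odd. Inequality (1) gives $c\le2$. Therefore $c=\gamma=1$. ∎

**Proof of Theorem C(2).** Suppose a quarter-bubble has index two. Imposing a Dirichlet condition on one face lowers the index by at least one [C, §3], because translation normal to that face gives a null function for the mixed problem.

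The half-bubble obtained by reflecting in either face therefore has index two or three. By Theorem B(1), it has index three. By part (1), the fully reflected surface has genus two and three ends. Both mirror planes are orthogonal to the ends, and each reflection fixes exactly one circle of $M$.

The product of the two reflections is a holomorphic involution of $M$ that fixes the three ends. By Riemann–Hurwitz, it is the hyperelliptic involution. Its six fixed points are ends or points of the rotation axis, so both reflections fix them.

Thus $M$ is a real hyperelliptic curve of genus two with six real branch points. Its real locus has three circles, a contradiction. ∎
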